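\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\overlap}{\mathrm{overlap}}
\newcommand{\var}{\mathrm{Var}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Attributed Network Alignment: A Short Proof of the Statistical Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Tian and Yang obtained thresholds for partial and exact recovery of the vertex
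correspondence between two Gaussian weighted graphs with Gaussian node features. We give a
short, self-contained proof of both of their theorems. The main step shares the
log-likelihood among the vertices and discards one vertex from each cycle of a wrong
permutation. What remains has exponential moment at most one, and this is enough for a single
union bound. No cycle generating function or Hanson--Wright inequality is needed: the tools
are the inequalities of Markov, Chebyshev and Jensen, and two-dimensional Gaussian integrals.
The proof also removes every side condition on the features, so the thresholds hold in all
dimensions $d\ge1$.
\end{abstract}

\noindent\textbf{Keywords:} graph alignment, attributed network, recovery threshold,
information density

\tableofcontents

\section{Introduction}

Graph alignment asks for the correspondence between the vertices of two networks that describe
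the same objects. It arises when users are linked across social platforms, proteins across
species, or keypoints across images. In each of these cases the vertices carry data of their
own in addition to the edges.

Random models make it possible to say how much correlation the task requires. In the Gaussian
setting the answer was first found for edge weights alone \cite{Gan22,WXY22} and for features
alone \cite{DCK19}. Huang, Tian and Yang \cite{HTY26} and, independently, Yarandi and
Ganassali \cite{YG26} then treated the following model, which has both. Write $\phi$ for the
standard normal density, $f_\rho$ for the density of two standard normals with correlation
$\rho$, and $\Sn$ for the set of permutations of $[n]$.

\begin{definition}[Featured correlated Gaussian Wigner model]
Let $d\ge1$, $\rho,r\in[0,1)$ and $\pi^*\in\Sn$. Two complete graphs $G_1,G_2$ on $[n]$ have
edge weights $A_e,B_e\in\R$ and node features $x_u,y_u\in\R^d$, respectively, such that
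\begin{enumerate}
\item $(A_e,B_{\pi^*(e)})$ has density $f_\rho$ for each edge $e$, where
$\pi(\{u,v\})=\{\pi(u),\pi(v)\}$;
\item $(x_{u,j},y_{\pi^*(u),j})$ has density $f_r$ for each $u\in[n]$ and $j\in[d]$;
\end{enumerate}
and all these pairs are independent.
\end{definition}

Let $\sfd(\pi,\pi')$ be the number of vertices at which $\pi$ and $\pi'$ differ, and put
$\overlap(\pi,\pi')=1-\sfd(\pi,\pi')/n$. An estimator $\hat\pi(G_1,G_2)\in\Sn$ is judged by
two criteria:
\begin{itemize}
\item \emph{partial recovery} at level $\delta$ means $\overlap(\hat\pi,\pi^*)\ge\delta$;
\item \emph{exact recovery} means $\hat\pi=\pi^*$.
\end{itemize}

\subsection{Main Results}

Limits are taken as $n\to\infty$. The parameters $d,\rho,r$ may depend on $n$ in any way,
while $\epsilon,\delta,c$ are positive constants. We abbreviate
\[
\alpha=\log\frac1{1-\rho^2},\qquad \beta=\log\frac1{1-r^2}.
\]

\begin{theorem}[Partial Recovery]\label{thm:partial}
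If $n\alpha+2d\beta\ge(4+\epsilon)\log n$, then one estimator $\hat\pi$ satisfies
\[
\Prob[\overlap(\hat\pi,\pi^*)\ge\delta]=1-o(1)
\]
for every $\delta\in(0,1)$, uniformly in $\pi^*$.

In the other direction, let $\pi^*$ be uniform on $\Sn$, let $\delta\in(0,1]$, and suppose
$n\alpha+2d\beta\le c\log n$. If $c<4\delta$, then every estimator has
$\Prob[\overlap(\hat\pi,\pi^*)\ge\delta]=o(1)$. In particular, for any $c>0$ and all large
$n$, every estimator has
\[
\Prob[\overlap(\hat\pi,\pi^*)<\delta]\ge1-\frac{c}{4\delta}.
\]
\end{theorem}

\begin{theorem}[Exact Recovery]\label{thm:exact}
If $n\alpha+d\beta\ge(4+\epsilon)\log n$, then some estimator $\hat\pi$ satisfies
$\Prob[\hat\pi=\pi^*]=1-o(1)$, uniformly in $\pi^*$.

In the other direction, if $\pi^*$ is uniform on $\Sn$ and
$n\alpha+d\beta\le(4-\epsilon)\log n$, then every estimator has $\Prob[\hat\pi=\pi^*]=o(1)$.
\end{theorem}

These statements contain Theorems 1 and 2 of \cite{HTY26}. There, both possibility results
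assume $d=\omega(\log n)$, and the impossibility of exact recovery assumes $r^2\ge40/d$ and
$n\alpha+d\beta+4\log d\le(4-\epsilon)\log n$. The bound $1-c/(4\delta)$ has to be read for
large $n$ in that paper too, since a blind guess is correct with probability $1/n!$ however
small $c$ is.

\subsection{Related Work}

\paragraph{Attributed graph alignment}
For permutations far from $\pi^*$, the proof in \cite{HTY26} controls the true score by the
Hanson--Wright inequality and computes the moment generating function of a wrong score on
cycles of every length. It repeats the cycle computation for nearby permutations. Its converses
use Fano's inequality with a packing, and a second moment argument that imports a tail bound
from \cite{KNW22}. The proof in \cite{YG26} uses uniform concentration of the true score and
truncated Laplace transforms of the wrong scores, and assumes $d=\omega(\log n)$ throughout.
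In that range its converses are finer than ours: they exclude every positive overlap once
$c<4$, and they exclude exact recovery up to a $\log\log n$ term from the threshold. Binary
edges with Gaussian features are studied in \cite{YC24}.

\paragraph{Other alignment models}
The cycle method of \cite{HTY26} comes from \cite{WXY22}. Other treatments of Gaussian graphs
without features are \cite{Gan22,VM25}. Typicality decoders for graphs appear in \cite{SGE18}.
For features without edges, \cite{DCK19} combines a Bhattacharyya bound with a second moment
over transpositions, \cite{DCK23} analyzes threshold tests on the information density, and
\cite{KNW22} treats low dimensions. Wang and Hu \cite{WH26} give short arguments for several
Gaussian databases of any dimension. Their almost exact decoder, like ours, needs only
Chebyshev's inequality and the fact that a likelihood ratio has mean one. It tests candidate
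rows one at a time, which is not possible for edge data, because the score of a vertex then
depends on the whole permutation. Elsewhere they also charge short cycles to the number of
alignments.

\subsection{Our Contribution}

The new ingredient is the treatment of permutations far from $\pi^*$
(Proposition~\ref{prop:far} and Lemma~\ref{lem:wrong}), which is the longest part of the proof
in \cite{HTY26}. We use a different estimator, for which the true permutation needs only a
variance bound and a wrong permutation needs no Gaussian computation. There is no tilting
parameter to tune, no expansion in small correlations, and no division into cases according to
the sizes of $\rho$, $r$ and $d$.

The other three steps shorten known arguments. Lemma~\ref{lem:affinity} is the Bhattacharyya
bound of \cite{DCK19}. We prove it by a singular value decomposition and the concavity
inequality also used in \cite{HTY26}, so that cycles do not enter.
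Proposition~\ref{prop:partial-converse} is a standard information-spectrum converse in the
style of \cite{VH94}. Proposition~\ref{prop:exact-converse} follows the second moment scheme of
\cite{DCK19}, with the change of measure used for databases in \cite[Section 4]{WH26}. To apply
it to graphs we restrict to a small set of vertices, whose internal edges are negligible.
Everything we use from these works is proved below.

\section{Information-theoretic Thresholds}

Let $p_\pi$ be the density of the data when $\pi^*=\pi$, and let $q$ be the density under which
all entries are independent standard normals. Define the information densities
\[
\ell_\rho(a,b)=\log\frac{f_\rho(a,b)}{\phi(a)\phi(b)},\qquad
\ell_e(\pi)=\ell_\rho(A_e,B_{\pi(e)}),\qquad
\ell_u(\pi)=\sum_{j=1}^d\ell_r(x_{u,j},y_{\pi(u),j}),
\]
so that $\log(p_\pi/q)=\sum_e\ell_e(\pi)+\sum_u\ell_u(\pi)$. If $(a,b)\sim f_\rho$, then
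$g=(a+b)/\sqrt{2+2\rho}$ and $g'=(a-b)/\sqrt{2-2\rho}$ are independent standard normals, and
$\ell_\rho(a,b)=\frac\alpha2+\frac\rho2(g^2-g'^2)$. Hence the variables $\ell_e(\pi^*)$ and
$\ell_u(\pi^*)$, which are independent, satisfy
\begin{equation}\label{eq:moments}
\E\,\ell_e(\pi^*)=\frac\alpha2,\quad \var\,\ell_e(\pi^*)=\rho^2\le\alpha,\qquad
\E\,\ell_u(\pi^*)=\frac{d\beta}2,\quad \var\,\ell_u(\pi^*)=dr^2\le d\beta.
\end{equation}
Two more quantities will be used throughout:
\[
I=\frac{n\alpha+2d\beta}{4},\qquad
\gamma=\frac{\epsilon}{8+2\epsilon},\quad\text{so that}\quad
(1-\gamma)\Big(1+\frac\epsilon4\Big)=1+\frac\epsilon8.
\]

\subsection{Possibility Results}

Give each vertex its own features and half of each edge at it, with a small deduction:
\[
T_u(\pi)=\ell_u(\pi)+\frac12\sum_{e\ni u}\ell_e(\pi)-\frac12\max_{e\ni u}|\ell_e(\pi)|.
\]
The deduction will allow us to ignore one edge at each vertex. Under the true permutation
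$T_u$ is close to $I$. Our estimator minimizes the total shortfall:
\begin{equation}\label{eq:estimator}
\hat\pi\in\argmin_{\pi\in\Sn}D(\pi),\qquad D(\pi)=\sum_{u=1}^n\big(I-T_u(\pi)\big)_+ .
\end{equation}

\begin{proposition}\label{prop:far}
Suppose $n\alpha+2d\beta\ge(4+\epsilon)\log n$, and let $\delta\in(0,1)$. With probability
$1-o(1)$, every minimizer of $D$ has overlap at least $\delta$ with $\pi^*$.
\end{proposition}

The reason is as follows. Discard one vertex from each cycle of $(\pi^*)^{-1}\circ\pi$, and
suppose that $k$ vertices remain. With the cycles cut open, these vertices reach a total score
of $kI$ with probability at most $e^{-kI}$. At most $\binom nkn^k$ permutations leave $k$
vertices, so $I>\log n$ is what the union bound requires.

For exact recovery, a second step removes the few remaining errors.

\begin{proposition}\label{prop:near}
Suppose $n\alpha+d\beta\ge(4+\epsilon)\log n$. With probability $1-o(1)$, every $\pi$ with
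$0<\sfd(\pi,\pi^*)\le\gamma n$ has $p_\pi<p_{\pi^*}$.
\end{proposition}

These propositions are proved in Appendices~\ref{app:far} and~\ref{app:near}.

\begin{remark}
Maximum likelihood, with ties broken uniformly, maximizes $\Prob[\hat\pi=\pi^*]$ under the
uniform prior, and its success probability is the same for all $\pi^*$. It therefore also
attains the threshold of Theorem~\ref{thm:exact}.
\end{remark}

\subsection{Impossibility Results}

Here $\pi^*$ is uniform on $\Sn$. Partial recovery fails when the likelihood ratio of the
truth is too small to offset the chance of guessing $\delta n$ vertices.

\begin{proposition}[Impossibility result, partial recovery]\label{prop:partial-converse}
Let $\delta\in(0,1]$ and suppose $n\alpha+2d\beta\le c\log n$ with $c<4\delta$. Then
$\Prob[\overlap(\hat\pi,\pi^*)\ge\delta]=o(1)$, uniformly over all estimators.
\end{proposition}

Exact recovery fails when the transpositions of the truth together outweigh it.

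\begin{proposition}[Impossibility result, exact recovery]\label{prop:exact-converse}
If $n\alpha+d\beta\le(4-\epsilon)\log n$, then $\sum_{\pi\in\Sn}p_\pi/p_{\pi^*}\to\infty$ in
probability.
\end{proposition}

These propositions are proved in Appendices~\ref{app:partial-converse}
and~\ref{app:exact-converse}.

\section{Discussions and Future Directions}

The quantity $(n\alpha+2d\beta)/4$ is the information held by one vertex when each edge is
split between its endpoints. Comparing it with $\log n$ directly gives the threshold for
recovering almost all vertices, in every feature dimension. We close with three directions.
\begin{itemize}
\item \emph{Small overlaps.} Proposition~\ref{prop:partial-converse} needs $c<4\delta$. It
would be good to extend the condition $c<4$ of \cite{YG26} to attributed graphs with
$d=O(\log n)$.
\item \emph{Other distributions.} Lemma~\ref{lem:wrong} uses only that $e^{\ell}$ is the ratio
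of a joint density to the product of its marginals. It may therefore shorten the analysis of
non-Gaussian models as well.
\item \emph{Computation.} The estimator \eqref{eq:estimator} is an exhaustive search. We have
not addressed efficient algorithms, which are the other subject of \cite{HTY26}.
\end{itemize}

\appendix

\section{Proof of Theorems}

\subsection{Proof of Theorem~\ref{thm:partial}}

Apply Propositions~\ref{prop:far} and~\ref{prop:partial-converse}. The last assertion is
trivial if $c\ge4\delta$. Otherwise the success probability tends to zero, so it is eventually
below $c/(4\delta)$.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}

For the possibility result, take $\hat\pi$ from \eqref{eq:estimator} and let $\tilde\pi$
maximize $p_\pi$ subject to $\sfd(\pi,\hat\pi)\le\gamma n/2$. Proposition~\ref{prop:far}
applies because $n\alpha+2d\beta\ge n\alpha+d\beta$, so $\pi^*$ meets this constraint with
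probability $1-o(1)$. In that case $p_{\tilde\pi}\ge p_{\pi^*}$ and
$\sfd(\tilde\pi,\pi^*)\le\gamma n$. By Proposition~\ref{prop:near}, $\tilde\pi=\pi^*$ with
probability $1-o(1)$.

For the converse, let $\mu(\pi)=p_\pi/\sum_\sigma p_\sigma$ be the posterior. By
Proposition~\ref{prop:exact-converse}, $\mu(\pi^*)\to0$ in probability. Given the data, a guess
$\hat\pi$ is correct with probability $\mu(\hat\pi)$. Hence, for each fixed $\eta>0$,
\[
\Prob[\hat\pi=\pi^*]\le\Prob[\mu(\pi^*)>\eta]
+\E\big[\mu(\hat\pi)\mathbf 1_{\{\mu(\hat\pi)\le\eta\}}\big]\le o(1)+\eta .
\]
Letting $\eta\to0$ completes the proof.\qed

\section{Proof of Propositions}

The probabilities in Propositions~\ref{prop:far}, \ref{prop:near}
and~\ref{prop:exact-converse} are unchanged if $G_2$ is relabeled. In their proofs, and in
Lemmas~\ref{lem:true} and~\ref{lem:wrong}, we therefore take $\pi^*=\id$. Fixed points count
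as cycles.

\subsection{Proof of Proposition~\ref{prop:far}}\label{app:far}

We need one lemma for the true permutation and one for the wrong ones.

\begin{lemma}\label{lem:true}
For every vertex $u$, we have $\E|T_u(\id)-I|\le3\sqrt I+2I/n$.
\end{lemma}

\begin{lemma}\label{lem:wrong}
If $\sigma\in\Sn$ and $U\subseteq[n]$ contains no whole cycle of $\sigma$, then
$\E\exp\big(\sum_{u\in U}T_u(\sigma)\big)\le1$.
\end{lemma}

Put $\kappa=(1-\delta)/2$. Since $I\ge(1+\epsilon/4)\log n\to\infty$, Lemma~\ref{lem:true}
gives $\E D(\id)=o(nI)$. By Markov's inequality, $D(\id)\le\gamma\kappa nI$ with probability
$1-o(1)$. It thus suffices to show that, with probability $1-o(1)$, no $\sigma$ with
$\overlap(\sigma,\id)<\delta$ has $D(\sigma)\le\gamma\kappa nI$.

Fix $\sigma$ with $\overlap(\sigma,\id)<\delta$. Obtain $U_\sigma$ from $[n]$ by deleting the
least vertex of each cycle, and let $k=|U_\sigma|$. At least half of the moved vertices remain,
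so $k\ge\kappa n$. If $D(\sigma)\le\gamma\kappa nI$, then
\[
\sum_{u\in U_\sigma}T_u(\sigma)\ge kI-D(\sigma)\ge(1-\gamma)kI
\ge\Big(1+\frac\epsilon8\Big)k\log n .
\]
By Lemma~\ref{lem:wrong} and Markov's inequality, this has probability at most
$n^{-(1+\epsilon/8)k}$.

The arrows $u\to\sigma(u)$ with $u\in U_\sigma$ split $[n]$ into paths, and $\sigma$ is
recovered by closing each path into a cycle. So at most $\binom nkn^k$ permutations have
$|U_\sigma|=k$. The union bound gives
\[
\sum_{k\ge\kappa n}\binom nkn^k\,n^{-(1+\epsilon/8)k}\le2^n\,n^{-\epsilon\kappa n/8}=o(1),
\]
as required.\qed

\subsection{Proof of Proposition~\ref{prop:near}}\label{app:near}

\begin{lemma}\label{lem:affinity}
For a permutation $s$ of $[N]$ and $a,b\in\R^N$, put
$F_s(a,b)=\prod_{i=1}^Nf_\rho(a_i,b_{s(i)})$. If $s$ and $s'$ differ at $k$ points, then
$\int\sqrt{F_sF_{s'}}\le(1-\rho^2)^{k/4}$.
\end{lemma}

Let $\sigma$ move $k$ vertices, where $1\le k\le\gamma n$. It then moves each of the
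$k(n-k)\ge(1-\gamma)kn$ edges between a moved vertex and a fixed vertex. Apply
Lemma~\ref{lem:affinity} to the edges and to each of the $d$ feature coordinates:
\[
\Prob[p_\sigma\ge p_\id]\le\int\sqrt{p_\sigma p_\id}
\le\exp\Big(-\frac{(1-\gamma)kn\alpha+kd\beta}{4}\Big)\le n^{-(1+\epsilon/8)k}.
\]
At most $n^k$ permutations move $k$ vertices, and $\sum_{k\ge1}n^{-\epsilon k/8}=o(1)$.\qed

\subsection{Proof of Proposition~\ref{prop:partial-converse}}\label{app:partial-converse}

Fix $\theta\in(c/4,\delta)$ and put $L=\log(p_{\pi^*}/q)$. By \eqref{eq:moments},
$\E L\le nI\le\frac c4n\log n$ and $\var\,L\le2nI$. Chebyshev's inequality gives
$\Prob[L>\theta n\log n]=o(1)$.

Let $\Q$ be the law under which $\pi^*$ is uniform and independent of the data, and the data
have density $q$. Then $\mathrm d\Prob/\mathrm d\Q=e^L$. Under $\Q$, any estimator agrees with
$\pi^*$ on at least $k=\lceil\delta n\rceil$ vertices with probability at most
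$\binom nk(n-k)!/n!=1/k!$. Since $k!=n^{(\delta+o(1))n}$, we obtain
\[
\Prob[\overlap(\hat\pi,\pi^*)\ge\delta]\le\Prob[L>\theta n\log n]+\frac{n^{\theta n}}{k!}=o(1),
\]
and this bound does not depend on the estimator.\qed

\subsection{Proof of Proposition~\ref{prop:exact-converse}}\label{app:exact-converse}

The next lemma shows how large the likelihood ratio of a swap can be expected to be.

\begin{lemma}\label{lem:swap}
Let $(a_j,b_j)$ and $(a'_j,b'_j)$, $j\in[N]$, be independent pairs, the two with index $j$
having density $f_{\rho_j}$. Put
\[
R=\prod_{j=1}^N\frac{f_{\rho_j}(a_j,b'_j)\,f_{\rho_j}(a'_j,b_j)}
{f_{\rho_j}(a_j,b_j)\,f_{\rho_j}(a'_j,b'_j)},\qquad
h=\sum_{j=1}^N\log\frac1{1-\rho_j^2}.
\]
Then $\E\min(1,R)\ge e^{-h/2-\sqrt h}$.
\end{lemma}

Even disjoint transpositions share four edges, so their likelihood ratios are dependent. To
avoid this, let $m=\lceil n/\log^2n\rceil$, use only transpositions $(u\,v)$ with $u<v\le m$,
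and write
\[
p_{(u\,v)}/p_\id=R_{uv}R'_{uv}.
\]
Here $R'_{uv}$ collects the factors from edges inside $[m]$. The factor $R_{uv}$ collects those
from the features of $u$ and $v$ and from the edges joining $u$ and $v$ to $[n]\setminus[m]$.
The $R_{uv}$ of disjoint pairs are independent, and the family $(R_{uv})$ is independent of the
family $(R'_{uv})$.

Let $w_{uv}=\min(1,R_{uv})$, $W=\sum_{u<v\le m}w_{uv}$ and $h=(n-m)\alpha+d\beta$. Then
\[
\E w_{12}\ge e^{-h/2-\sqrt h},\qquad
\E[w_{12}w_{13}]\le\E\sqrt{R_{12}R_{13}}\le e^{-3h/4}.
\]
The first bound is Lemma~\ref{lem:swap}. The second is Lemma~\ref{lem:affinity} with $N=k=3$,
$s=(1\,2)$ and $s'=(1\,3)$, applied once for each vertex outside $[m]$ and once for each
feature coordinate.

Since $h\le(4-\epsilon)\log n$, we have
$K:=me^{-h/4-2\sqrt h}\ge n^{\epsilon/4-o(1)}\to\infty$. Using $w_{uv}^2\le w_{uv}$ and the
independence of disjoint pairs, we get
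\[
\E W\ge\frac{m^2}4e^{-h/2-\sqrt h}\ge\frac{K^2}{4},\qquad
\frac{\var\,W}{(\E W)^2}\le\frac{\E W+m^3e^{-3h/4}}{(\E W)^2}\le\frac4{K^2}+\frac{16}K .
\]
Thus $\E W\to\infty$, and $W/\E W\to1$ in probability by Chebyshev's inequality.

It remains to restore the edges inside $[m]$. Put $W'=\sum_{u<v\le m}w_{uv}\min(1,R'_{uv})$.
As $(m-2)\alpha=O(1/\log n)$, Lemma~\ref{lem:swap} gives $\E\min(1,R'_{12})\to1$. By
independence, the nonnegative variable $W-W'$ has mean $o(\E W)$, so $W'/\E W\to1$ in
probability. The proposition follows, because $\sum_\pi p_\pi/p_\id\ge W'$.\qed

\section{Proof of Lemmas}

\subsection{Proof of Lemma~\ref{lem:true}}

All terms are evaluated at $\id$. By \eqref{eq:moments}, the variable
$\ell_u+\frac12\sum_{e\ni u}\ell_e$ has mean $I-\alpha/4$ and variance at most $2I$. Also,
\[
\E\max_{e\ni u}|\ell_e|\le\frac\alpha2+\Big(\sum_{e\ni u}\var\,\ell_e\Big)^{1/2}
\le\frac\alpha2+2\sqrt I .
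\]
Hence $\E|T_u-I|\le\sqrt{2I}+\sqrt I+\alpha/2$, and $\alpha\le4I/n$ gives the claim.\qed

\subsection{Proof of Lemma~\ref{lem:wrong}}

All terms are evaluated at $\sigma$.

\paragraph{Open cycles have mean one}
Let $S$ be a set of edges that contains no whole cycle of the map $e\mapsto\sigma(e)$. We
claim that
\begin{equation}\label{eq:mean-one}
\E\exp\Big(\sum_{e\in S}\ell_e\Big)=1,\qquad \E\exp\Big(\sum_{u\in U}\ell_u\Big)=1 .
\end{equation}
If $S$ is nonempty, then $\sigma(S)\ne S$, so some $e\in S$ is not in $\sigma(S)$. For this
edge, $B_e$ does not occur in the first sum. Therefore $A_e$ is independent of all the other
variables that occur, and it enters only through $\ell_\rho(A_e,B_{\sigma(e)})$. Since
$\int\phi(a)e^{\ell_\rho(a,b)}\,\mathrm da=1$ for every $b$, integrating out $A_e$ deletes $e$
from $S$. Induction on $|S|$ proves the first identity. The same argument for the pairs
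$(x_u,y_u)$ proves the second.

\paragraph{Splitting each edge between its endpoints}
Call an edge $\{u,v\}$ \emph{reversible} if some power of $\sigma$ exchanges $u$ and $v$. In
that case $v$ lies halfway round the cycle of $u$. So each vertex is on at most one reversible
edge, and the deduction in $T_u$ gives
\begin{equation}\label{eq:drop}
T_u\le\ell_u+\frac12\sum_{\substack{e\ni u\\ e\text{ not reversible}}}\ell_e .
\end{equation}
The edges that are not reversible form a union of cycles of $e\mapsto\sigma(e)$. In each of
these cycles, orient one edge as $u\to v$ and orient its images as
$\sigma^j(u)\to\sigma^j(v)$. This is consistent because no power of $\sigma$ reverses the edge.

Let $S^+$ be the set of oriented edges with tail in $U$, and $S^-$ the set with head in $U$.
Along a cycle of edges, the tails run through a whole cycle of vertices, and so do the heads.
Hence neither $S^+$ nor $S^-$ contains a whole cycle of edges. Put
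\[
Z^\pm=\sum_{u\in U}\ell_u+\sum_{e\in S^\pm}\ell_e .
\]
Features and edges are independent, so \eqref{eq:mean-one} gives $\E e^{Z^\pm}=1$. Summing
\eqref{eq:drop} over $U$ gives $\sum_{u\in U}T_u\le(Z^++Z^-)/2$. By convexity,
\[
\E\exp\Big(\sum_{u\in U}T_u\Big)\le\frac{\E e^{Z^+}+\E e^{Z^-}}2=1 ,
\]
which is the claim.\qed

\subsection{Proof of Lemma~\ref{lem:affinity}}

Let $M$ be the average of the permutation matrices of $s$ and $s'$. Then
\[
\sqrt{F_sF_{s'}}=\big(2\pi\sqrt{1-\rho^2}\big)^{-N}
\exp\Big(-\frac{\|a\|^2+\|b\|^2-2\rho\,a^\top Mb}{2(1-\rho^2)}\Big).
\]
The singular values $\lambda_i$ of $M$ lie in $[0,1]$, and
$\sum_i\lambda_i^2=\|M\|_F^2=N-k/2$. Rotating $a$ and $b$ to the singular bases turns the
integral into a product of two-dimensional Gaussian integrals:
\[
\int\sqrt{F_sF_{s'}}=\prod_{i=1}^N\Big(\frac{1-\rho^2}{1-\rho^2\lambda_i^2}\Big)^{1/2}
\le\prod_{i=1}^N(1-\rho^2)^{(1-\lambda_i^2)/2}=(1-\rho^2)^{k/4}.
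\]
Here we used Bernoulli's inequality $(1-\rho^2)^t\le1-\rho^2t$ for $t\in[0,1]$.\qed

\subsection{Proof of Lemma~\ref{lem:swap}}

The pairs $(\xi_j,\zeta_j)=(a_j-a'_j,\,b_j-b'_j)/\sqrt2$ are independent with densities
$f_{\rho_j}$, and
\[
\sqrt R=e^{Y},\qquad Y=-\sum_{j=1}^N\frac{\rho_j\xi_j\zeta_j}{1-\rho_j^2}.
\]
Multiplying their joint density by $e^Y$ cancels all cross terms in the exponent. What remains
is $e^{-h/2}$ times the density under which all the $\xi_j,\zeta_j$ are independent and
$\xi_j,\zeta_j\sim\mathcal N(0,1-\rho_j^2)$. Write $\tilde\E$ for expectation under this law, so that
$\tilde\E Y^2=\sum_j\rho_j^2\le h$. Since $\min(1,R)=e^{Y}e^{-|Y|}$, Jensen's inequality gives
\[
\E\min(1,R)=e^{-h/2}\,\tilde\E e^{-|Y|}\ge e^{-h/2-\tilde\E|Y|}\ge e^{-h/2-\sqrt h},
\]
as claimed.\qed

\end{document}
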